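\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\tPsi}{\widetilde{\Psi}}

\begin{document}

\title{A stable characterization of functions with vanishing averages,\\ and optimal exponents for quasi-randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
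\maketitle

\begin{abstract}
Hatami, Hatami and Li described the functions on $[0,1]^m$ whose integral over $A_1\times\cdots\times A_m$ is zero for every partition of $[0,1]$ into sets of prescribed measures. We extend their theorem to repeated and overlapping sets and to linear combinations of such integrals, and we prove that it is stable: up to constant factors, the largest integral equals the cut-norm distance to the space of solutions. As an application we determine, for every graph and all part sizes, the optimal exponent in the quasi-random properties defined by counting copies with one vertex in each part.
\end{abstract}

\noindent{\sc Keywords:} generalized Walsh expansion, cut norm, stability, quasi-randomness.

\section{Introduction}

Hatami, Hatami and Li~\cite[Theorem 3.1]{HHL} determined the integrable solutions $f:[0,1]^m\to\C$ of the equations
\begin{equation}\label{eq:vanish}
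\int_{A_1\times\cdots\times A_m}f=0,
\end{equation}
where $A_1,\dots,A_m$ ranges over the partitions of $[0,1]$ into sets of given measures $\alpha_1,\dots,\alpha_m$. In Theorem~\ref{thm:main} we strengthen their result in two directions. First, the factors may be repeated, or may overlap in prescribed proportions, and several integrals may be combined linearly. Second, the integrals need only be small: if they are all at most $\delta$ in absolute value, then $f$ is within $O(\delta)$ of an exact solution in the cut norm, and conversely.

Repeated sets have been treated before when $f$ is symmetric and the integrals are exactly zero: in~\cite{HHL} for two sets, and by Janson~\cite{J} for any number of sets and $f\in L^2$. Related decompositions on finite sets appear in the work of Bollob\'as and Scott~\cite{BS} on the relative discrepancy of weighted hypergraphs, and of Yang and Zeng~\cite{YZ} on directed graphs.

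The motivation for~\eqref{eq:vanish} comes from quasi-random graphs~\cite{CGW}. A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$, and the $p$-quasi-random graph sequences are those that converge to the constant graphon $p$. For a graph $H$ on $\{1,\dots,m\}$ with $e\ge1$ edges, put
\[
\Psi_W(x)=\prod_{ij\in E(H)}W(x_i,x_j),
\]
and let $\tPsi_W$ be the symmetrization of $\Psi_W$. The property $\cP(H,\alpha)$ says that $f=\Psi_W-p^e$ satisfies~\eqref{eq:vanish}, and $\tP(H,\alpha)$ says the same of $\tPsi_W-p^e$. Such a property is \emph{quasi-random} if it forces $W=p$.

Chung and Graham~\cite{CG} showed that $\cP(K_2,\alpha)$ is quasi-random unless $\alpha=(\frac12,\frac12)$. Janson and S\'os~\cite{JS} showed that $\tP(H,\alpha)$ is quasi-random whenever $\alpha$ is not \emph{balanced}, that is, $\alpha\ne(\frac1m,\dots,\frac1m)$. The balanced case was settled for cliques by Huang and Lee~\cite{HL} and for several further families in~\cite{JS}, while $\cP(H,\alpha)$ was settled in~\cite{HHL} for graphs with twins. Recently Wang, Wang and Yue~\cite{WWY} completed both classifications, proving conjectures from~\cite{JS} and~\cite{HHL}.

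These results are qualitative. If the counts are correct up to an error $\delta$, how far can $W$ be from $p$? When copies of $H$ are counted inside every subset, rather than across partitions, Conlon, Fox and Sudakov~\cite{CFS} proved a polynomial bound, and Yue~\cite{Y} recently proved their conjecture that the answer is $O(\delta)$.

We answer the question for partitions, where the dependence is not always linear. Theorem~\ref{thm:labelled} shows that the optimal bound for $\cP(H,\alpha)$ is of order $\delta$, $\delta^{1/2}$ or $\delta^{1/3}$, and says exactly when each case occurs. Theorem~\ref{thm:sym} determines the optimal exponent for $\tP(H,\alpha)$. These are sharp quantitative forms of the conjectures of Hatami, Hatami and Li and of Janson and S\'os. Unlike the qualitative answers, both exponents can depend on $p$.

\section{Notations and Preliminary Results}

We write $[m]=\{1,\dots,m\}$, $\lambda$ for Lebesgue measure, $\overline S$ for the complement of $S$, and $x_S=(x_i)_{i\in S}$. Sets and functions are measurable, identities hold almost everywhere, and $0^0=1$. The average of $f$ over all permutations of its variables is $\widetilde f$.

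Let $\alpha=(\alpha_1,\dots,\alpha_r)$ have positive entries with sum $1$. An \emph{$\alpha$-partition} is a partition $A_1,\dots,A_r$ of $[0,1]$ with $\lambda(A_a)=\alpha_a$. For $w\in[r]^k$ put $\alpha(w)=\alpha_{w_1}\cdots\alpha_{w_k}$. These weights form a probability measure on $[r]^k$, whose expectation we denote by $\E_w$.

\subsection{Generalized Walsh Expansion}

Every integrable $f:[0,1]^m\to\C$ can be written uniquely as $f=\sum_{S\subseteq[m]}F_S$, where $F_S$ is a function of $x_S$ with mean zero in each of these variables~\cite{Hoe}. Explicitly, $F_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\int f\,dx_{\overline T}$. As in~\cite{HHL}, we call this the \emph{Walsh expansion}, and write $f^{=k}$ and $f^{\le k}$ for the sums over $|S|=k$ and $|S|\le k$. A function $\kappa:[r]^m\to\R$ has an expansion $\kappa=\sum_SK_S$ of the same kind with respect to the weights $\alpha$.

It is convenient to order the variables of a component. Let $I_k$ be the set of injections $[k]\to[m]$. For $\iota\in I_k$ with image $S$ and for $y\in[0,1]^k$, let $F_\iota(y)$ be the value of $F_S$ at $x_{\iota(1)}=y_1,\dots,x_{\iota(k)}=y_k$. Define $K_\iota(w)$ for $w\in[r]^k$ in the same way. For a permutation $\pi$ of $[k]$, write $y\pi=(y_{\pi(1)},\dots,y_{\pi(k)})$. Then
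\begin{equation}\label{eq:equiv}
F_{\iota\pi}(y\pi)=F_\iota(y),\qquad K_{\iota\pi}(w\pi)=K_\iota(w).
\end{equation}
Conversely, a family $(F_\iota)_{\iota\in I_k}$ of integrable functions that satisfies~\eqref{eq:equiv} and has mean zero in each variable arises from a unique $f$ with $f=f^{=k}$.

\subsection{The Cut Norm}

The \emph{cut norm} of $f$ is
\[
\cut f=\sup\Big\{\Big|\int f(x)\prod_{i=1}^mh_i(x_i)\,dx\Big|\ :\ h_1,\dots,h_m:[0,1]\to[-1,1]\Big\}.
\]
It is within a factor $2^m$ of the largest absolute integral over a product of sets. It is at most $\|f\|_1$, with equality for real functions of one variable. It does not increase when we permute the variables, integrate one out, add a dummy variable, or multiply by a one-variable function with values in $[-1,1]$. In particular $\cut{F_S}\le2^{|S|}\cut f$. Integrating out all variables, and then all but one, shows that for real $u$,
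\begin{equation}\label{eq:additive}
\|u\|_1\le2\,\cut{u(x_1)+\dots+u(x_m)}.
\end{equation}
We write $O_1(\eta)$ and $O_\square(\eta)$ for functions whose $L^1$ norm, respectively cut norm, is $O(\eta)$, and use $o_1$ and $o_\square$ similarly.

A \emph{kernel} is a bounded symmetric function $[0,1]^2\to\R$. We need the standard counting lemma in the following form.

\begin{lemma}\label{lem:count}
Let $i\ne j$, and let $U,\phi,\phi'$ be bounded real functions, where $\phi$ does not depend on $x_j$ and $\phi'$ does not depend on $x_i$. Then
\begin{equation}\label{eq:count}
\Big|\int U(x_i,x_j)\phi(x)\phi'(x)\,dx\Big|\le\cut U\|\phi\|_\infty\|\phi'\|_\infty.
\end{equation}
Consequently, for any graph $H$ and kernels $W,W'$, with constants depending only on $H$ and on a bound for the kernels,
\begin{itemize}
\item[(i)] $\Psi_W-\Psi_{W'}=O_\square(\cut{W-W'})$;
\item[(ii)] $\int(\Psi_W-\Psi_{W'})\,dx_{\overline S}=O_1(\cut{W-W'})$ for every independent set $S$ of $H$.
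\end{itemize}
\end{lemma}

\begin{proof}
For~\eqref{eq:count}, fix the variables other than $x_i,x_j$. For (i) and (ii), replace $W$ by $W'$ on one edge $ij$ at a time. Every other edge factor misses $x_i$ or $x_j$. So does each test function $h_k(x_k)$ in (i), and so does the sign of the integral in (ii), which is a function of $x_S$.
\end{proof}

The same proof applies when each variable ranges over its own probability space.

\section{Main Results}

A \emph{pattern} consists of a vector $\alpha=(\alpha_1,\dots,\alpha_r)$ as above and a function $\kappa:[r]^m\to\R$. Given a pattern, define
\[
\Delta(f)=\sup_{A_1,\dots,A_r}\Big|\sum_{c\in[r]^m}\kappa(c)\int_{A_{c_1}\times\cdots\times A_{c_m}}f\,\Big|,
\qquad \cN=\{f\in L^1:\Delta(f)=0\},
\]
where the supremum is over all $\alpha$-partitions. Equation~\eqref{eq:vanish} corresponds to the \emph{transversal pattern}, in which $r=m$ and $\kappa$ is the indicator of $(1,\dots,m)$. For this pattern we write $\Delta_\alpha$. Indicators of other words give products with repeated sets. Products of overlapping sets, with the measures of all intersections prescribed, are obtained by taking the $A_a$ to be the non-null atoms of their Venn diagram.

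\begin{theorem}[Main Theorem]\label{thm:main}
Fix a pattern $(\alpha,\kappa)$. For an integrable $f:[0,1]^m\to\C$ and $0\le k\le m$, put
\[
T_kf(w,y)=\sum_{\iota\in I_k}K_\iota(w)F_\iota(y),\qquad w\in[r]^k,\ y\in[0,1]^k.
\]
\begin{itemize}
\item[(i)] $\Delta(f)=0$ if and only if $T_kf=0$ for every $k$.
\item[(ii)] For all $k$ and $w$, we have $\alpha(w)\cut{T_kf(w,\cdot)}\le(2mk)^k\Delta(f)$.
\item[(iii)] There are a linear projection $\Pi$ of $L^1$ onto $\cN$ and a constant $C$, both depending only on the pattern, such that
\[
C^{-1}\Delta(f)\le\inf_{f_0\in\cN}\cut{f-f_0}\le\cut{f-\Pi f}\le C\Delta(f).
\]
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:main}. The projection is explicit: it applies a fixed matrix to each vector $(F_\iota(y))_{\iota\in I_k}$, and so it constructs all solutions. The estimate in (iii) is two-sided, so only its constants can be improved.

For a single product with repeated sets, the characterization takes the following form. No symmetry of $f$ is assumed.

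\begin{corollary}\label{cor:repeated}
Let $c\in[r]^m$. For $w\in[r]^k$, put $G_w=\alpha(w)^{-1}\sum F_\iota$, summed over the $\iota\in I_k$ with $c_{\iota(s)}=w_s$ for all $s$. Then $\int_{A_{c_1}\times\cdots\times A_{c_m}}f=0$ for all $\alpha$-partitions if and only if
\begin{equation}\label{eq:words}
\sum_{B\subseteq[k]}(-1)^{|B|}G_{w^B}=0\qquad\text{for all $0\le k\le m$ and $w\in[r-1]^k$},
\end{equation}
where $w^B$ is $w$ with the letters in the positions $B$ replaced by $r$.
\end{corollary}

\begin{proof}
Put $\zeta(b,a)=\one_{a=b}/\alpha_b-1$. The indicator of $c$ is $\kappa(a)=\alpha(c)\prod_i(1+\zeta(c_i,a_i))$, so $K_\iota(w)=\alpha(c)\prod_s\zeta(c_{\iota(s)},w_s)$ and
\[
T_kf(w,y)=\alpha(c)\,\E_b\,G_b(y)\prod_{s=1}^k\zeta(b_s,w_s).
\]
On $\C^r$, the operator $u\mapsto\E_bu(b)\zeta(b,\cdot)=u-\E u$ has the same null space as $u\mapsto u-u(r)$. Hence their $k$th tensor powers have the same null space, and $T_kf=0$ is equivalent to the equations~\eqref{eq:words} for this $k$.
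\end{proof}

\begin{remark}\label{rem:HHL}
For the transversal pattern, $G_w=0$ whenever $w$ has a repeated letter. The empty word in~\eqref{eq:words} gives $F_\emptyset=0$. Words with exactly one pair of equal letters, both equal to $i$, say that $F_S$ changes sign when $x_i$ and $x_m$ are exchanged, for $S\supseteq\{i,m\}$. Words with distinct letters give $G_w=\sum_sG_{w^{\{s\}}}$, which for $k=1$ reads $F_{\{i\}}/\alpha_i=F_{\{m\}}/\alpha_m$ as functions of one variable. All other words give $0=0$. Any letter can play the role of $m$, so we recover the three conditions of~\cite[Theorem 3.1]{HHL}.

If $f$ is symmetric, then for any pattern $T_kf(w,y)=F_{[k]}(y)\sum_\iota K_\iota(w)$. Thus $f^{=k}$ is unrestricted if $\sum_{\iota\in I_k}K_\iota=0$, and must vanish otherwise. This is the structure found for repeated sets in~\cite{HHL,J}.
\end{remark}

Our applications use the following consequences of stability.

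\begin{corollary}\label{cor:stable}
Let $f$ be real and $\delta=\Delta_\alpha(f)$. With constants depending only on $\alpha$,
\begin{itemize}
\item[(i)] $F_\emptyset=O(\delta)$ and $F_{\{i\}}/\alpha_i-F_{\{j\}}/\alpha_j=O_1(\delta)$, as functions of one variable;
\item[(ii)] $\int f(x)h(x_i)h(x_j)\prod_{k\ne i,j}h_k(x_k)\,dx=O(\delta)$ if $i\ne j$, $\int h=0$, and $h$ and the $h_k$ take values in $[-1,1]$;
\item[(iii)] $\widetilde f-\widetilde f^{\,=1}=O_\square(\delta)$.
\end{itemize}
\end{corollary}

\begin{proof}
Each left-hand side is linear in $f$ and has norm $O(\cut f)$. By Remark~\ref{rem:HHL}, each vanishes on $\cN$. In the case of (ii), this is because only the components $F_S$ with $i,j\in S$ can contribute, and these are antisymmetric in $x_i,x_j$. Now replace $f$ by $f-\Pi f$.
\end{proof}

We turn to quasi-randomness. Fix $p\in(0,1)$, a graph $H$ on $[m]$ with $e\ge1$ edges and degrees $d_1,\dots,d_m$, and $\alpha\in(0,1)^m$ with sum $1$. We use the known qualitative results in their graphon form (see~\cite[Lemma 3.4]{JS} for the equivalence with graph sequences).

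\begin{theorem}[{\cite[Theorem 2.11]{JS}, \cite[Theorems 1.4 and 1.5]{WWY}}]\label{thm:known}
The property $\cP(H,\alpha)$ forces $W=p$ unless $H=K_2$ and $\alpha$ is balanced. The property $\tP(H,\alpha)$ forces $W=p$ unless $e=1$ and $\alpha$ is balanced.
\end{theorem}

In the excluded cases the properties are not quasi-random~\cite{JS}, so there is no exponent to determine.

\begin{definition}
Put $\delta(W)=\Delta_\alpha(\Psi_W-p^e)$. We say that $\cP(H,\alpha)$ has \emph{order} $\ell$ if there is $C=C(H,\alpha,p)$ such that
\[
\cut{W-p}\le C\,\delta(W)^{1/\ell}\qquad\text{for every graphon }W,
\]
and some sequence of graphons satisfies $0<\cut{W-p}\to0$ and $\delta(W)=O(\cut{W-p}^\ell)$. The order of $\tP(H,\alpha)$ is defined with $\tPsi_W$ in place of $\Psi_W$.
\end{definition}

Let $q_d(t)=1+t+\dots+t^{d-1}$, with $q_0=0$. We call $\alpha$ \emph{critical} if it is proportional to $(q_{d_1}(t),\dots,q_{d_m}(t))$ for some $t\in[0,1/p]$. For a regular graph, only the balanced vector is critical.

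\begin{theorem}\label{thm:labelled}
The property $\cP(H,\alpha)$ has
\begin{itemize}
\item[(i)] order $1$ if $\alpha$ is not critical;
\item[(ii)] order $2$ if $\alpha$ is critical and $H$ is not complete;
\item[(iii)] order $3$ if $\alpha$ is critical and $H=K_m$ with $m\ge3$.
\end{itemize}
\end{theorem}

For example, the three-vertex path with centre $1$ has order $2$ when $\alpha_2=\alpha_3$ and $1\le\alpha_1/\alpha_2\le1+1/p$, and order $1$ otherwise. The vector $(\frac12,\frac14,\frac14)$ of~\cite[Problem 2.19]{JS} is of the first kind.

The symmetrized order is expressed through polynomials that come from the algebraic reduction of Janson and S\'os~\cite{JS}. Let $e(S)$ and $e(S,\overline S)$ count the edges of $H$ inside $S$ and leaving $S$, and put
\[
N_j(t,v)=\binom mj^{-1}\sum_{S\subseteq[m],\,|S|=j}t^{e(S,\overline S)}v^{e(S)},\qquad 0\le j\le m.
\]
Let $\ell(H,p)$ be the largest $\ell\le m+1$ such that $N_0(t,v),\dots,N_{\ell-1}(t,v)$ is an arithmetic progression for some $t,v\in[0,1/p]$ with $t\ne1$.

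\begin{theorem}\label{thm:sym}
If $\alpha$ is not balanced, then $\tP(H,\alpha)$ has order $1$. If $\alpha$ is balanced and $e\ge2$, then $\tP(H,\alpha)$ has order $\ell(H,p)$, and $3\le\ell(H,p)\le m$.
\end{theorem}

\begin{remark}\label{rem:examples}
For $H=K_m$ with $m\ge3$ we have $N_j=t^{j(m-j)}v^{\binom j2}$, so $N_3N_1^3=N_2^3$. If $N_j=1+jy$ for $j\le3$ with $y\ne0$, this identity gives $y^3(2+3y)=0$, and then $N_3=-1$, which is impossible. Hence $\ell(K_m,p)=3$. Since $\Psi_W=\tPsi_W$ for cliques, Theorem~\ref{thm:labelled}(iii) is a special case of Theorem~\ref{thm:sym}.

For $H=K_{1,3}$, the equation $N_2=2N_1-1$ gives $v=t-1+3/t-2/t^2$, and then
\[
4t^3(N_3-3N_1+2)=(t-1)^3(t^3-3t^2-12).
\]
The last factor has one real root $t_*\approx3.82$, at which $0<v<t_*$. So the balanced order is $4$ for $p\le1/t_*$ and $3$ for $p>1/t_*$.
\end{remark}

\subsection{Proof Technique: Fractional partitions}

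The argument in~\cite{HHL} exchanges infinitesimal intervals between the parts, which requires the integrals to vanish exactly. We instead pass to fractional partitions, where perturbations of constant size are available, and extract one coefficient of a polynomial. This last step is a form of polarization, a device also used in~\cite{J,Y}.

A \emph{fractional $\alpha$-partition} is a family of functions $u_1,\dots,u_r\ge0$ on $[0,1]$ with $\sum_au_a=1$ and $\int u_a=\alpha_a$. Equivalently, $u_a(x)=\alpha_a(1+\phi(a,x))$, where $\phi\ge-1$ has mean zero in each of its two variables. Put
\[
\Lambda(f,u)=\sum_{c\in[r]^m}\kappa(c)\int f(x)\prod_{i=1}^mu_{c_i}(x_i)\,dx.
\]

\begin{lemma}\label{lem:frac}
Every fractional $\alpha$-partition satisfies $|\Lambda(f,u)|\le\Delta(f)$ and
\begin{equation}\label{eq:expand}
\Lambda(f,u)=\sum_{k=0}^m\frac1{k!}\,\E_w\int T_kf(w,y)\prod_{s=1}^k\phi(w_s,y_s)\,dy.
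\end{equation}
\end{lemma}

\begin{proof}
Split each dyadic interval $J$ of length $2^{-n}$ into $r$ pieces of lengths $\int_Ju_a$. This gives an $\alpha$-partition; let $u^{(n)}$ be its family of indicators. If $f$ is a dyadic step function, then $\Lambda(f,u^{(n)})=\Lambda(f,u)$ for large $n$. Such functions are dense in $L^1$ and the functionals are uniformly bounded, so $\Lambda(f,u^{(n)})\to\Lambda(f,u)$ for every $f$. This proves the inequality.

Next,
\[
\Lambda(f,u)=\E_c\int\kappa(c)f(x)\sum_{S\subseteq[m]}\prod_{i\in S}\phi(c_i,x_i)\,dx.
\]
The product indexed by $S$ depends only on $c_S$ and $x_S$, and has mean zero in each of these variables. In that term we may therefore replace $\kappa$ by $K_S$ and $f$ by $F_S$. Each $k$-element set is the image of $k!$ injections, which gives~\eqref{eq:expand}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Parts (i) and (ii)}

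The ``if'' part of (i) follows from~\eqref{eq:expand}, and the ``only if'' part follows from (ii). For $k=0$, part (ii) is Lemma~\ref{lem:frac} with $\phi=0$.

Let $k\ge1$ and $w\in[r]^k$, and let $h_1,\dots,h_k:[0,1]\to[-1,1]$ have mean zero. Put $\xi_s(a)=\one_{a=w_s}-\alpha_{w_s}$. For $z\in[-1/k,1/k]^k$, the function
\[
\phi(a,x)=\sum_{s=1}^kz_s\xi_s(a)h_s(x)
\]
has mean zero in both variables and satisfies $|\phi|\le1$. It thus defines a fractional partition $u$. Then $P(z)=\Lambda(f,u)$ is a polynomial of degree at most $m$, bounded by $\Delta(f)$ on this cube.

Only the $k$th term of~\eqref{eq:expand} contributes to the coefficient of $z_1\cdots z_k$. By~\eqref{eq:equiv}, $T_kf(b\pi,y\pi)=T_kf(b,y)$ for every permutation $\pi$, so the coefficient equals
\[
\E_b\int T_kf(b,y)\prod_s\xi_s(b_s)h_s(y_s)\,dy=\alpha(w)\int T_kf(w,y)\prod_sh_s(y_s)\,dy.
\]
Here we used that $T_kf$ has mean zero in each $b_s$.

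Bernstein's inequality states that $|Q'(0)|\le m\max_{[-1,1]}|Q|$ for polynomials $Q$ of degree at most $m$. Rescaling, and applying it in each variable, we find that the coefficient has absolute value at most $(mk)^k\Delta(f)$. Finally, $T_kf$ has mean zero in each $y_s$. Hence arbitrary test functions $h_s$ can be replaced by $(h_s-\int h_s)/2$ at the cost of a factor $2^k$. This proves (ii).

\subsection{Part (iii)}

Let $V_k\subseteq\C^{I_k}$ be the span of the real vectors $(K_\iota(w))_\iota$ for $w\in[r]^k$, and let $Q_k$ be the orthogonal projection onto $V_k^\perp$. By (i), $f\in\cN$ if and only if $(F_\iota(y))_\iota\in V_k^\perp$ for every $k$ and almost every $y$.

By~\eqref{eq:equiv}, $V_k$ is invariant under the coordinate permutations $\iota\mapsto\iota\pi$, so $Q_k$ commutes with them. Therefore the family $Q_k(F_\iota(y))_\iota$ again satisfies~\eqref{eq:equiv}, and it has mean zero in each variable. Let $\Pi f$ be the function whose Walsh components are these families, for $k=0,\dots,m$. Then $\Pi$ is a linear projection onto $\cN$.

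The map $1-Q_k$ vanishes on the common null space of the functionals $v\mapsto\sum_\iota K_\iota(w)v_\iota$, so each of its coordinates is a linear combination of them. Thus every Walsh component of $f-\Pi f$ is a linear combination of the functions $T_kf(w,\cdot)$, with coefficients depending only on the pattern. By (ii), $\cut{f-\Pi f}\le C\Delta(f)$. In the other direction, every $f_0\in\cN$ satisfies
\[
\Delta(f)=\Delta(f-f_0)\le\sum_c|\kappa(c)|\,\cut{f-f_0}.
\]
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm:labelled}}\label{sec:labelled}

We prove parts (i) and (ii). Part (iii) follows from Remark~\ref{rem:examples} and Section~\ref{sec:sym}.

From now on we divide graphons by $p$. Thus $W$ takes values in $[0,1/p]$, and we put $\eps=\cut{W-1}$ and $\delta=\Delta_\alpha(\Psi_W-1)$. This changes both quantities only by constant factors. We work with sequences of kernels and suppress the index; asymptotic notation refers to the sequence.

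If the upper bound in the definition of order $\ell$ fails, then there is a sequence with
\begin{equation}\label{eq:contra}
0<\eps\to0\qquad\text{and}\qquad\delta=o(\eps^\ell).
\end{equation}
Only $\eps\to0$ needs justification. Since $\eps$ is bounded, $\delta\to0$. By the compactness theorem of Lov\'asz and Szegedy~\cite{LS}, a subsequence converges in the cut norm after measure-preserving rearrangements, which change neither $\eps$ nor $\delta$. The limit has $\delta=0$ by Lemma~\ref{lem:count}(i), so it equals $1$ by Theorem~\ref{thm:known}. The same reasoning applies to $\tP(H,\alpha)$.

\subsection{Kernels close to a constant}

The next lemma shows that, when the second level of $\tPsi_W$ is small, $W$ is determined to first order by its degree function. Averaged rooted densities, and the separation of star terms from the others, are also central in Yue's proof~\cite{Y}; the latter idea appears earlier in work of Lov\'asz~\cite{L}. We control the other terms differently, by first moving to a kernel that is close to $1$ in $L^1$.

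\begin{lemma}\label{lem:local}
Consider a uniformly bounded sequence of kernels $W$ with $\inf W\ge-o(1)$ and $0<\eps=\cut{W-1}\to0$. Suppose that $\cut{\tPsi_W^{=2}}=o(\eps)$. Put
\[
D(x)=\int W(x,y)\,dy,\qquad\bar D=\int D,\qquad g=D-\frac{1+\bar D}2,\qquad\psi_i=(1+g)^{d_i}-1,
\]
and $W_0(x,y)=1+g(x)+g(y)=D(x)+D(y)-\bar D$. Then
\begin{itemize}
\item[(i)] there are uniformly bounded kernels $W'$ with $\cut{W-W'}=O(\cut{\tPsi_W^{=2}})$ and $\|W'-1\|_1=O(\eps)$;
\item[(ii)] $\cut{W-W_0}=o(\eps)$ and $\|g\|_1=\Theta(\eps)$;
\item[(iii)] $\Psi_W=1+\sum_i\psi_i(x_i)+o_\square(\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $U^\circ=U^{=2}$ for a function $U$ of two variables, so that $W^\circ=W-W_0$. Note that $\|D-1\|_1\le\eps$, and hence $\|g\|_1\le2\eps$.

\medskip\noindent{\bf Step 1: the kernel $W'$.}
Let $Z(x,y)$ be $\tPsi_W$ with the last $m-2$ variables integrated out. Then $\cut{Z^\circ}\le\cut{\tPsi_W^{=2}}$. The function $Z$ is the average, over ordered pairs $(i,j)$ of distinct vertices, of the integral of $\Psi_W$ with $x_i=x$ and $x_j=y$ fixed. Write
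\[
Z=W\cdot M_W+L_W,
\]
where $M_W$ collects the adjacent pairs, with the factor $W(x,y)$ removed, and $L_W$ collects the non-adjacent pairs. Put $\beta=e/\binom m2$. Lemma~\ref{lem:count}(ii), applied to $H-ij$ or to $H$, gives $M_W=\beta+O_1(\eps)$ and $L_W=1-\beta+O_1(\eps)$. Hence $Z^\circ=\beta W^\circ+O_1(\eps)$. Therefore
\[
W':=W-Z^\circ/\beta=W_0+O_1(\eps)
\]
satisfies (i). Its degree function is again $D$.

\medskip\noindent{\bf Step 2: exceptional points.}
Put $\rho(x)=\int|W'(x,y)-1|\,dy$ and $B=\{\rho>\sqrt\eps\}$. Then $\int\rho=O(\eps)$ and $\lambda(B)=O(\sqrt\eps)$. We claim that
\begin{equation}\label{eq:rows}
\one_B(x)W^\circ(x,y)=o_\square(\eps).
\end{equation}
By Lemma~\ref{lem:count}(ii), $M_W=M_{W'}+o_1(\eps)$ and $L_W=L_{W'}+o_1(\eps)$. In $M_{W'}(x,y)$ and $L_{W'}(x,y)$, replace by $1$ every edge factor that does not involve $x$. The pointwise error is $O(\rho(y)+\eps)$, whose integral over $B\times[0,1]$ is $O(\eps^{3/2})$. What remains are polynomials $M(D(x))$ and $L(D(x))$, where
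\[
M(s)=\frac1{m(m-1)}\sum_{i:\,d_i\ge1}d_is^{d_i-1}.
\]
Thus
\[
\one_B(x)Z(x,y)=\one_B(x)\big(W(x,y)M(D(x))+L(D(x))\big)+o_1(\eps).
\]
On the other hand, let $b(x)=\int Z(x,y)\,dy$. Then $Z=Z^\circ+b(x)+(b(y)-\int b)$, and $\|b-\int b\|_1=O(\eps)$ by Lemma~\ref{lem:count}(i). So $\one_B(x)Z(x,y)=\one_B(x)b(x)+o_\square(\eps)$. Comparing the two expressions and subtracting their means in $y$, we obtain
\[
\one_B(x)M(D(x))\big(W(x,y)-D(x)\big)=o_\square(\eps).
\]

Fix $0<\tau<1/2$. On $\{D\ge\tau\}$ we can divide by $M(D(x))\ge M(\tau)>0$. The set $\{D<\tau\}$ has measure at most $2\eps$, and for $x$ in this set the assumption $W\ge-o(1)$ gives $\int|W(x,y)-D(x)|\,dy\le2\tau+o(1)$. Hence
\[
\cut{\one_B(x)(W(x,y)-D(x))}\le(4\tau+o(1))\eps.
\]
Since $\tau$ is arbitrary and $\one_B(x)(D(y)-\bar D)=O_1(\eps^{3/2})$, this proves~\eqref{eq:rows}.

\medskip\noindent{\bf Step 3: the expansion.}
Put $R=(W'-W_0)\one_{\overline B\times\overline B}$. By (i),~\eqref{eq:rows} and symmetry, $R=W^\circ+o_\square(\eps)$. Both $R$ and $W_0-1$ are $O_1(\eps)$. Moreover, $|D-1|\le\rho\le\sqrt\eps$ outside $B$, so $\int|R(x,y)|\,dy=O(\sqrt\eps)$ uniformly in $x$.

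Expand $\Psi_{W_0+R}$, writing each factor as $1+(W_0-1)+R$. A term with $R$ on one edge, and with $R$ or $W_0-1$ on a second edge, is $O_1(\eps^{3/2})$. To see this, bound the other factors by constants and integrate first over an endpoint of the first edge that is not on the second. The terms without $R$ add up to $\Psi_{W_0}$. This is a polynomial in $g(x_1),\dots,g(x_m)$, and its monomials involving at least two variables are $O_1(\eps^2)$. Hence $\Psi_{W_0}=1+\sum_i\psi_i(x_i)+O_1(\eps^2)$. By Lemma~\ref{lem:count}(i),
\[
\Psi_W=1+\sum_i\psi_i(x_i)+\sum_{ij\in E(H)}W^\circ(x_i,x_j)+o_\square(\eps).
\]
Symmetrizing and taking the Walsh component indexed by $\{1,2\}$ gives $Z^\circ=\beta W^\circ+o_\square(\eps)$. So $W^\circ=o_\square(\eps)$, and in particular $\eps\le2\|g\|_1+o(\eps)$. This proves (ii) and (iii).
\end{proof}

In this setting $1+g\ge-o(1)$, so $q_d(1+g)\ge1-o(1)$ for $d\ge1$. Since $\psi_i=g\,q_{d_i}(1+g)$, the function $\psi=\frac1m\sum_i\psi_i$ satisfies
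\begin{equation}\label{eq:psi}
\tPsi_W=1+\sum_i\psi(x_i)+o_\square(\eps),\qquad|\psi|=\Theta(|g|)\text{ pointwise},\qquad\|\psi\|_1=\Theta(\eps).
\end{equation}
This yields a variant of the local estimate of Yue~\cite{Y}.

\begin{corollary}\label{cor:linear}
No uniformly bounded sequence of kernels satisfies $\inf W\ge-o(1)$, $0<\eps=\cut{W-1}\to0$, and $(\tPsi_W-1)^{\le2}=o_\square(\eps)$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:local} would apply and give $\sum_i\psi(x_i)=o_\square(\eps)$. This contradicts~\eqref{eq:additive} and~\eqref{eq:psi}.
\end{proof}

\subsection{The upper bounds}

Assume~\eqref{eq:contra}, with $\ell=1$ in part (i) and $\ell=2$ in part (ii). By Corollary~\ref{cor:stable}(iii), $\cut{\tPsi_W^{=2}}=O(\delta)$, so Lemma~\ref{lem:local} applies. We keep its notation. Put $\mu_i=\int\psi_i=O(\eps)$. By Corollary~\ref{cor:stable}(i) and Lemma~\ref{lem:local}(iii),
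\begin{equation}\label{eq:first}
\sum_i\mu_i=o(\eps),\qquad\frac{\psi_i-\mu_i}{\alpha_i}-\frac{\psi_j-\mu_j}{\alpha_j}=o_1(\eps).
\end{equation}

\medskip\noindent{\bf Theorem~\ref{thm:labelled}(i):}
As $\alpha$ is not critical, the continuous function $\sum_{i<j}|q_{d_i}(t)/\alpha_i-q_{d_j}(t)/\alpha_j|$ is at least some $c>0$ on a neighbourhood of $[0,1/p]$. The values of $1+g$ eventually lie in this neighbourhood. So~\eqref{eq:first} gives, uniformly over $X\subseteq[0,1]$,
\[
c\int_X|g|\le\sum_{i<j}\int_X\Big|\frac{\psi_i}{\alpha_i}-\frac{\psi_j}{\alpha_j}\Big|\le O\big(\lambda(X)\max_i|\mu_i|\big)+o(\eps).
\]
Take $X=\{|g|>\sqrt\eps\}$, which has measure $O(\sqrt\eps)$. We get $\int_X|g|=o(\eps)$, and hence $\int g^2=o(\eps)$. Therefore $\mu_i=d_i\int g+o(\eps)$. The first relation in~\eqref{eq:first} now gives $\int g=o(\eps)$, so every $\mu_i$ is $o(\eps)$. Taking $X=[0,1]$ yields $\|g\|_1=o(\eps)$, contrary to Lemma~\ref{lem:local}(ii).

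\medskip\noindent{\bf Theorem~\ref{thm:labelled}(ii):}
Since $\alpha$ is critical, every $d_i$ is positive. Let $\nu$ be a median of $g$, so that $|\nu|\le2\|g\|_1=O(\eps)$. We have $\mu_i=d_i\nu+O(\|g-\nu\|_1+\eps^2)$. By~\eqref{eq:first}, $|\nu|\le O(\|g-\nu\|_1)+o(\eps)$. Since $\|g\|_1=\Theta(\eps)$, it follows that $\|g-\nu\|_1=\Theta(\eps)$.

Choose $h:[0,1]\to\{-1,1\}$ with $\int h=0$ and $h\cdot(g-\nu)=|g-\nu|$. As $1+g\ge-o(1)$ and $\nu\to0$,
\[
b_i:=\int h\,(1+g)^{d_i}=\int|g-\nu|\sum_{s=0}^{d_i-1}(1+g)^s(1+\nu)^{d_i-1-s}=\Theta(\eps).
\]
Let $i,j$ be distinct non-adjacent vertices, and let $G=\{\rho\le2\int\rho\}$, so that $\lambda(G)\ge1/2$. Since $\cut{W-W'}=O(\delta)$, Corollary~\ref{cor:stable}(ii) and Lemma~\ref{lem:count}(i) give
\begin{equation}\label{eq:J}
J:=\int\Psi_{W'}(x)\,h(x_i)h(x_j)\prod_{k\ne i,j}\one_G(x_k)\,dx=O(\delta)=o(\eps^2).
\end{equation}
Write $z=(x_k)_{k\ne i,j}$. Because $ij$ is not an edge, the integrals over $x_i$ and $x_j$ separate:
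\[
J=\int_{G^{m-2}}J_0(z)J_i(z)J_j(z)\,dz,\qquad J_i(z)=\int h(x)\prod_{k:\,ik\in E(H)}W'(x,z_k)\,dx.
\]
Here $J_j$ is defined likewise, and $J_0=1+O_1(\eps)$ is the product of the factors avoiding $i$ and $j$. Since $\int h=0$, we have $|J_i(z)|=O(\sum_k\rho(z_k))$, which is $O(\eps)$ uniformly on $G^{m-2}$.

We claim that $J_i=b_i+o_1(\eps)$. By~\eqref{eq:count}, as in the proof of Lemma~\ref{lem:count}(ii), replacing $W'$ by $W_0$ changes $J_i$ by $o_1(\eps)$. Now expand $\prod_k(1+g(x)+g(z_k))$. The monomials in $g(x)$ alone contribute $b_i$. Those without $g(x)$ contribute zero, and the mixed ones contribute $O_1(\eps^2)$. This proves the claim.

The same two estimates hold for $J_j$. Together they give
\[
J=\lambda(G)^{m-2}b_ib_j+o(\eps^2)=\Theta(\eps^2),
\]
which contradicts~\eqref{eq:J}.

\subsection{Optimality}

Let $\eta\to0^+$. For (i), take $W=1+\eta$.

For (ii), let $t$ witness that $\alpha$ is critical. Note that $\Delta_\alpha(\sum_i\alpha_iu(x_i))=0$ whenever $\int u=0$. If $t=1$, take $W=1+\eta(h(x)+h(y))$, where $h=\pm1$ has mean zero. Then
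\[
\Psi_W-1=\eta\sum_id_ih(x_i)+O_1(\eta^2).
\]
If $t\ne1$, let $B=[0,\eta]$. Put $W=t$ on the pairs that meet $B$, and $W=1-\frac\eta e\sum_i(t^{d_i}-1)$ elsewhere. Considering separately the points with no coordinate in $B$, with one, and with more, we find
\[
\Psi_W-1=\sum_i(t^{d_i}-1)(\one_B(x_i)-\eta)+O_1(\eta^2).
\]
In both cases the coefficients are proportional to $\alpha$, so $\delta=O(\eta^2)$. Also $W$ takes values in $[0,1/p]$ for small $\eta$, and $\|D-1\|_1\le\eps\le\|W-1\|_1$ shows that $\eps=\Theta(\eta)$. \qed

\section{Proof of Theorem~\ref{thm:sym}}\label{sec:sym}

We keep the normalization of Section~\ref{sec:labelled}, now with $\delta=\Delta_\alpha(\tPsi_W-1)$. By Corollary~\ref{cor:stable}(iii),
\begin{equation}\label{eq:a}
\tPsi_W=1+\sum_ia(x_i)+O_\square(\delta),
\end{equation}
where $a$, the common first-level component, is uniformly bounded and has mean zero. If $\alpha$ is not balanced, then Corollary~\ref{cor:stable}(i) gives $\|a\|_1=O(\delta)$. Corollary~\ref{cor:linear} then rules out~\eqref{eq:contra} with $\ell=1$, and $W=1+\eta$ shows optimality.

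For the rest of the section, $\alpha$ is balanced, $e\ge2$, and $\ell=\ell(H,p)$.

\subsection{Optimality and the range of $\ell$}

We have $N_0=1$ and $N_1=N_1(t)=\frac1m\sum_it^{d_i}$, and direct expansion gives
\begin{equation}\label{eq:second}
\binom m2(N_2-2N_1+1)=\sum_{i<j}(t^{d_i}-1)(t^{d_j}-1)+(v-t^2)\sum_{ij\in E(H)}t^{d_i+d_j-2}.
\end{equation}
For $t$ near $1$ this vanishes at some $v$ near $1$, so $\ell\ge3$. For $t\ge0$ with $t\ne1$ the first sum is positive, so~\eqref{eq:second} can vanish only if $v<t^2$.

Take $t,v$ as in the definition of $\ell$, and let $B=[0,\eta]$ with $\eta\to0^+$. Let $U$ equal $1$, $t$ or $v$ on the pairs with zero, one or two points in $B$, respectively. Then $\tPsi_U(x)=N_j(t,v)$ when exactly $j$ coordinates lie in $B$. Hence
\[
\tPsi_U=1+(N_1-1)\sum_i\one_B(x_i)
\]
except where at least $\ell$ coordinates lie in $B$. Put $W=\mu^{-1/e}U$, where $\mu=1+m\eta(N_1-1)$. If $t>1$ then $\mu>1$, and if $t<1$ then $U\le1$. In either case $W$ takes values in $[0,1/p]$ for small $\eta$. Outside a set of measure $O(\eta^\ell)$,
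\[
\tPsi_W-1=\mu^{-1}(N_1-1)\sum_i(\one_B(x_i)-\eta),
\]
so $\delta=O(\eta^\ell)$. Since $W=1+O_1(\eta)$ and $D=t+O(\eta)$ on $B$, we have $\eps=\Theta(\eta)$. This proves optimality. If $\ell=m+1$, the exceptional set is empty and $\delta=0$, contrary to Theorem~\ref{thm:known}. Thus $\ell\le m$.

\subsection{A cubic obstruction}

The following lemma constructs kernels for which~\eqref{eq:a} holds up to a cubic term, and shows that this term is never zero.

\begin{lemma}\label{lem:cubic}
There are a constant $c<0$ and a symmetric real-analytic function $\omega$ near $(0,0)$, with $\omega(0,0)=1$, such that the symmetrization $P(y)$ of $\prod_{ij\in E(H)}\omega(y_i,y_j)$ satisfies
\[
P(y)=1+\sum_iy_i+\sum_{i<j<k}\big(c+O(\|y\|_\infty)\big)y_iy_jy_k\qquad\text{as }y\to0.
\]
\end{lemma}

\begin{proof}
Let $s(y)$ be the analytic solution of $N_1(s(y))=1+y$ with $s(0)=1$. Its derivative at $0$ is $\theta=m/(2e)$. In this proof, $\E$ denotes the average over ordered triples $(i,j,k)$ of distinct vertices, and $\chi_{ij}$ is the indicator of $ij\in E(H)$. Put
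\[
\gamma(y,y')=-\frac{\E\big[(s(y)^{d_i}-1)(s(y')^{d_j}-1)\big]}{\E\big[\chi_{ij}s(y)^{d_i}s(y')^{d_j}\big]},\qquad
\omega(y,y')=s(y)s(y')(1+\gamma(y,y')).
\]
The function $\gamma$ is symmetric, analytic and divisible by $yy'$. Its coefficient of $yy'$ is $\gamma_0=-\theta^2\E[d_id_j]/\E[\chi_{ij}]$. Writing $\gamma_{12}=\gamma(y_1,y_2)$ and so on, we have
\[
P(y_1,y_2,y_3,0,\dots,0)=\E\big[s(y_1)^{d_i}s(y_2)^{d_j}s(y_3)^{d_k}(1+\chi_{ij}\gamma_{12})(1+\chi_{ik}\gamma_{13})(1+\chi_{jk}\gamma_{23})\big].
\]
At $y_3=0$ this equals $1+y_1+y_2$, by the choice of $s$ and $\gamma$. By symmetry, every monomial in the power series of $P-1-\sum_iy_i$ involves at least three variables. This gives the stated expansion, where $c$ is the coefficient of $y_1y_2y_3$.

Let $E_2$ and $E_3$ be the second and third elementary symmetric polynomials in $d_1,\dots,d_m$. Then
\[
c=\theta^3\E[d_id_jd_k]+3\theta\gamma_0\E[\chi_{ij}d_k]
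=\frac{\theta^3}{e\binom m3}\sum_{ij\in E(H)}\Big(E_3-E_2\sum_{k\ne i,j}d_k\Big).
\]
Fix an edge $ij$. Every triple of vertices has an element outside $\{i,j\}$, so every monomial of $E_3$ occurs in $E_2\sum_{k\ne i,j}d_k$. This product also contains the monomials $d_id_k^2$ for $k\ne i,j$, and one of them is positive because $e\ge2$. Hence each summand is negative.
\end{proof}

\subsection{The upper bound}

Assume~\eqref{eq:contra}. By~\eqref{eq:a}, Lemma~\ref{lem:local} applies. From~\eqref{eq:additive}, \eqref{eq:psi} and~\eqref{eq:a} we get
\[
a=\psi+o_1(\eps),\qquad\|a\|_1=\Theta(\eps).
\]
After passing to a subsequence, one of the following two cases holds.

\medskip\noindent{\bf Case 1: $\lambda\{|a|>\tau\}\ge\tau\eps$ for a fixed $\tau>0$.}
We will produce an arithmetic progression that is too long. We have $a=\psi+o_1(\eps)$ and $|\psi|=O(|D-1|+\eps)$. So, for some fixed $\tau'>0$, the set $\{|D-1|\ge\tau'\}$ has measure $\Omega(\eps)$.

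Let $n\to\infty$ so slowly that $\delta=o((\eps/n)^\ell)$ and $\cut{W-W_0}=o(\eps/n)$. Cut $[0,1/p]$ into $n$ equal intervals, apply the pigeonhole principle to the values of $D$ on this set, and pass to a subsequence. We obtain a fixed $t\in[0,1/p]\setminus\{1\}$ and sets $X$ such that
\[
\sup_X|D-t|=o(1),\qquad\delta=o(\lambda(X)^\ell),\qquad\cut{W-W_0}=o(\lambda(X)).
\]
Give $X$ its normalized measure. The cut norm of $W-t$ on $X\times[0,1]$ is then at most
\[
\cut{W-W_0}/\lambda(X)+\sup_X|D-t|+\|D-\bar D\|_1=o(1).
\]

Let $1\le j\le\ell$. In~\eqref{eq:a}, restrict the first $j$ variables to $X$ and integrate the others over $[0,1]$. In the cut norm of $X^j$, the error becomes $O(\delta/\lambda(X)^j)=o(1)$. By~\eqref{eq:count}, at a further cost of $o(1)$ we may replace each edge factor with one integrated endpoint by $t$, and each factor with two integrated endpoints by $1$. Writing $S_\iota$ for the image of $\iota$, we get on $X^j$
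\begin{equation}\label{eq:zoom}
\frac1{|I_j|}\sum_{\iota\in I_j}t^{e(S_\iota,\overline{S_\iota})}\prod_{\substack{s<s'\\\iota(s)\iota(s')\in E(H)}}W(x_s,x_{s'})=1+\sum_{s=1}^ja(x_s)+o_\square(1).
\end{equation}
For $j=1$ this says that $a=N_1(t)-1+o_1(1)$ on $X$. For $j=2$ it then says that
\[
N_2(t,W(x_1,x_2))-2N_1(t)+1=o_\square(1)\qquad\text{on }X^2.
\]
The first sum in~\eqref{eq:second} is positive, so the coefficient of $v$ there cannot be zero. Hence $W=v+o_\square(1)$ on $X^2$ for a constant $v$, which must lie in $[0,1/p]$. By Lemma~\ref{lem:count}(i), \eqref{eq:zoom} now gives $N_j(t,v)=1+j(N_1(t)-1)$ for all $j\le\ell$. This progression has $\ell+1$ terms, contrary to the definition of $\ell$.

\medskip\noindent{\bf Case 2: $\lambda\{|a|>\tau\}\le\tau\eps$ for a sequence $\tau\to0$.}
Restrict $W$ and $a$ to the set $\{|a|\le\tau\}$, whose complement has measure $o(\eps)$. Normalize the measure on this set and identify it with $[0,1]$. The new mean $\bar a$ of $a$ is $o(\eps)$. Replace $W$ by $(1+m\bar a)^{-1/e}W$, and $a$ by $(a-\bar a)/(1+m\bar a)$. The kernels remain nonnegative and uniformly bounded, and $\cut{W-1}\to0$. Moreover $\sigma:=\|a\|_1=\Theta(\eps)$. Since $\ell\ge3$, we now have
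\[
\int a=0,\qquad\|a\|_\infty\to0,\qquad\tPsi_W=1+\sum_ia(x_i)+o_\square(\sigma^3).
\]

Put $V(x,y)=\omega(a(x),a(y))$. Then $\|V-1\|_\infty\to0$, and Lemma~\ref{lem:cubic} gives
\begin{equation}\label{eq:VW}
\tPsi_V-\tPsi_W=c\sum_{i<j<k}a(x_i)a(x_j)a(x_k)+o_\square(\sigma^3).
\end{equation}
The sum lies entirely in the third level. Its cut norm is at least $\sigma^3$, as one sees by integrating out all but three variables. Put $U=W-V$ and $\eps'=\cut U$. Then $\eps'\to0$, and $\eps'=\Omega(\sigma^3)$ by Lemma~\ref{lem:count}(i). Consequently~\eqref{eq:VW} gives
\[
(\tPsi_W-\tPsi_V)^{\le2}=o_\square(\eps').
\]

Finally, expand $\Psi_W$ using $W=1+(V-1)+U$. The difference $(\Psi_W-\Psi_V)-(\Psi_{1+U}-1)$ consists of the terms with $U$ on some edge and $V-1$ on another. By~\eqref{eq:count}, each has cut norm $O(\eps'\|V-1\|_\infty)=o(\eps')$. Therefore $(\tPsi_{1+U}-1)^{\le2}=o_\square(\eps')$. Since $1+U\ge1-V\ge-o(1)$, this contradicts Corollary~\ref{cor:linear}. \qed

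\section{Concluding Remarks}

We have stated the applications for $\sum_i\alpha_i=1$. If $\sum_i\alpha_i<1$, add the uncovered set as a part $r=m+1$. Then $G_w=0$ for every word containing $r$, so Corollary~\ref{cor:repeated} gives $\cN=\{0\}$, and Theorem~\ref{thm:main} gives $\cut f=O(\Delta(f))$. Thus counts across disjoint sets of these measures control the counts in all sets, with only a constant loss. This is the situation covered by Yue's linear bound~\cite{Y}.

The constant in Theorem~\ref{thm:main} can be computed from the pattern by linear algebra. Our proofs of Theorems~\ref{thm:labelled} and~\ref{thm:sym} use compactness and give no explicit constants. It would be interesting to know how these constants grow as $\alpha$ approaches a critical vector.

Theorem~\ref{thm:main} also applies to counts with several vertices of $H$ in one part, but we have not determined the orders of those properties. For two parts, Wang, Wang and Yue~\cite{WWY} showed that such a count can fail to be quasi-random even for triangles, and they leave the qualitative classification open.

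\begin{thebibliography}{WWY26}

\bibitem[BS15]{BS} B.~Bollob\'as and A.~Scott, \emph{Intersections of hypergraphs}, J. Combin. Theory Ser. B \textbf{110} (2015); arXiv:1408.6348.

\bibitem[CFS18]{CFS} D.~Conlon, J.~Fox, and B.~Sudakov, \emph{Hereditary quasirandomness without regularity}, Math. Proc. Cambridge Philos. Soc. \textbf{164} (2018), 385--399.

\bibitem[CG92]{CG} F.~R.~K. Chung and R.~L. Graham, \emph{Maximum cuts and quasirandom graphs}, Random Graphs, Vol.~2 (Pozna\'n, 1989), Wiley, New York, 1992, pp.~23--33.

\bibitem[CGW89]{CGW} F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

\bibitem[HHL16]{HHL} H.~Hatami, P.~Hatami, and Y.~Li, \emph{A characterization of functions with vanishing averages over products of disjoint sets}, European J. Combin. \textbf{56} (2016); arXiv:1411.2314.

\bibitem[HL12]{HL} H.~Huang and C.~Lee, \emph{Quasi-randomness of graph balanced cut properties}, Random Structures Algorithms \textbf{41} (2012), 124--145.

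\bibitem[Hoe48]{Hoe} W.~Hoeffding, \emph{A class of statistics with asymptotically normal distribution}, Ann. Math. Statistics \textbf{19} (1948), 293--325.

\bibitem[Jan26]{J} S.~Janson, \emph{Quasi-random graphs, subgraph counts and graph limits, again}, arXiv:2606.20186 (2026).

\bibitem[JS15]{JS} S.~Janson and V.~T. S\'os, \emph{More on quasi-random graphs, subgraph counts and graph limits}, European J. Combin. \textbf{46} (2015); arXiv:1405.6808.

\bibitem[Lov11]{L} L.~Lov\'asz, \emph{Subgraph densities in signed graphons and the local Simonovits--Sidorenko conjecture}, Electron. J. Combin. \textbf{18} (2011), P127.

\bibitem[LS07]{LS} L.~Lov\'asz and B.~Szegedy, \emph{Szemer\'edi's lemma for the analyst}, Geom. Funct. Anal. \textbf{17} (2007), 252--270.

\bibitem[WWY26]{WWY} G.~Wang, L.~Wang, and J.~Yue, \emph{Quasirandomness from balanced and repeated subgraph counts}, arXiv:2610.28124 (2026).

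\bibitem[Yue26]{Y} J.~Yue, \emph{Linear hereditary quasirandomness}, arXiv:2610.39317 (2026).

\bibitem[YZ26]{YZ} Z.~Yang and Q.~Zeng, \emph{Intersections of directed graphs}, arXiv:2609.24087 (2026).

\end{thebibliography}
\end{document}
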